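\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Val}{\mathrm{Val}}

\begin{document}

\title{Paying Rent for Accuracy: A Short Proof that\\ On-Off Sampling is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent tracks a Gaussian random walk by buying noisy samples from a budget that can be saved. In each round she either estimates the state or accepts a fixed loss. Immorlica, Kash and Lucier showed that on-off policies, which alternate between saving and sampling at a constant rate, are asymptotically optimal. Their proof converts an arbitrary policy into an on-off policy through a series of transformations. We give a direct proof that uses a telescoping sum, Jensen's inequality and a geometric series. It works in discrete and continuous time, and it gives the optimal value in closed form.
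\end{abstract}

\section{Introduction}

Information about a changing world is perishable. A politician who polls her constituents today will have to poll them again, and if her budget is limited she must decide when. She could poll a little every quarter. Or she could stay out of the debate for a while, save her money, and then poll heavily for a stretch.

Immorlica, Kash and Lucier~\cite{IKL}, to whom this example is due, formalized the question for a state that follows a Gaussian random walk. Their main theorem says that when costs are linear in the number of samples, policies of the second kind come arbitrarily close to the optimum.

What makes the problem look hard is that a sample bought today affects every later round. This dependence disappears if we keep the accounts in terms of accuracy. Up to a bounded error, the total spending of any policy is a sum of ``rents,'' one for each round, and the rent depends only on the variance of the estimate in that round.

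\subsection{A Simple Example.}
Take the instance from~\cite{IKL} in which the drift variance, the sample variance and the budget per round are all $1$, and declining to guess costs $3/4$. Sampling once per round gives an average loss of about $0.618$, and a schedule of period four lowers this to about $0.576$. How low can the loss go?

Holding the variance at $v$ takes $\frac1v-\frac1{v+1}=\frac1{v(v+1)}$ samples per round. This is the rent. Suppose a policy guesses in a fraction $p$ of the rounds, with average variance $u$ in those rounds. The rent is convex, so the budget forces $p\le u(u+1)$. The gain over never guessing is therefore at most $u(u+1)(\frac34-u)$, whose maximum is about $0.197$, at $u\approx0.424$. So the loss is at least about $0.553$. A policy approaches this figure by paying the rent for that $u$, about $1.66$ samples per round, in long stretches that cover about $60\%$ of the time.

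\subsection{Our Results.}
We turn this calculation into a proof of the main theorem of~\cite[Theorem~1]{IKL}: with fractional samples and linear costs, no valid policy has value above $V^*$, the supremum of the values of on-off policies. The proof covers all parameters and all policies, including aperiodic, adaptive and randomized ones. It starts from the formula for a Gaussian posterior and is given in full in Appendix~\ref{app:main}. The continuous-time version is in Appendix~\ref{app:cont}.

The original proof has five parts: a contraction lemma for periodic policies, a comparison of different periods, a reduction to periodic policies, an exchange argument that moves idle rounds to the front, and an iterative procedure that equalizes the remaining variances. Our upper bound needs none of these, because it never modifies the policy. Our lower bound needs only the convergence of the variance under a constant sampling rate.

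The argument also gives a formula for $V^*$, shows that period $T$ comes within $O(1/T)$ of it, and exhibits a policy that attains it. As a separate application, we derive the $1/2$-approximation of~\cite{IKL} for lazy policies under fixed costs, in discrete time with fractional samples.

\subsection{Related work}
The model, the policy classes, and the optimality and approximation statements are from~\cite{IKL}. We know of no other proof of their main theorem. Two of our ingredients have precursors there. Their equalizing step computes the cost of changing one variance while holding the others fixed, and that cost is an increment of our rent function. They also propose choosing the sampling rate to maximize value per round times the fraction of time spent sampling. We show directly that this product bounds every policy.

The tools we use are familiar in filtering. Tanaka, Kim, Parrilo and Mitter~\cite{TKPM} take posterior covariances as decision variables and regroup a logarithmic information cost into terms that each involve one round. Our Lemma~\ref{lem:rent} is the same regrouping for a linear cost. Le Ny, Feron and Dahleh~\cite{LFD} bound the error of every continuous-time sensor schedule by averaging the Riccati equation for the inverse covariance and using convexity, and they match the bound with periodic schedules. A scalar form of this averaging also appears in recent work on quantum sensing~\cite{quantum}. Those bounds concern the average variance. With an outside option the loss is a truncated variance, which is not convex. The extra step here is to apply Jensen's inequality only to the rounds in which the agent guesses.

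Policies that hold the variance at a target level also arise in control problems with costly measurements; see Weber and Nguyen~\cite{WN} and Panizon~\cite{Panizon}. Our proofs do not rely on any result of the papers above.

\section{Model}
\label{sec:model}

We use the Gaussian model of~\cite{IKL}, with parameters $\rho,\sigma,c,B>0$. A hidden state starts at $x_1\sim\mathcal N(0,\rho)$ and receives an independent $\mathcal N(0,\rho)$ increment between rounds. In round $t$ the agent buys $s_t\ge0$ samples, each with noise variance $\sigma$. Samples may be fractional, so the purchase amounts to one observation of $x_t$ with Gaussian noise of variance $\sigma/s_t$.

The posterior is Gaussian. Its variance $v_t$ grows by $\rho$ with the drift, and by Bayes' rule the inverse variances of the prior and the observation add. This gives the scalar Kalman recursion~\cite{Kalman},
\begin{equation}\label{eq:kalman}
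\frac{\sigma}{v_t}=\frac{\sigma}{v_{t-1}+\rho}+s_t .
\end{equation}
Here $v_0=0$, although our proofs allow any $v_0\ge0$. If $s_t$ depends on past observations or on coin flips, then \eqref{eq:kalman} holds for each realization.

The agent then either guesses the state, with expected squared error $v_t$, or takes an outside option with loss $c$. Her gain over the outside option is $(c-v_t)^+=\max\{c-v_t,0\}$, which we call the value of round $t$. The \emph{value} of a policy $s$ is
\[
\Val(s)=\liminf_{N\to\infty}\frac1N\sum_{t=1}^N(c-v_t)^+ ,
\]
with the sum replaced by its expectation if it is random. The policy is \emph{valid} if $\sum_{t=1}^N s_t\le BN$ for every $N$.

\subsection{On-Off Policies}
Given a period $T$ and a rate $S>0$, let $\alpha=\min\{1,B/S\}$. The \emph{on-off policy} takes $S$ samples in each of the last $\lfloor\alpha T\rfloor$ rounds of every period, and none in the other rounds.\footnote{We round $\alpha T$ down so that the budget is respected. Our lower bound on the value of on-off policies also holds if one rounds up, so the conclusion $\Val(s)\le V^*$ does not depend on this convention.} Within a period, $s_t$ is non-decreasing and averages at most $B$, so every prefix also averages at most $B$. Any concatenation of such periods is therefore valid.

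Write $V_T$ for the supremum of the values of on-off policies with period $T$, and let $V^*=\sup_T V_T$.

\section{Analyzing Variance Evolution}
\label{sec:variance}

We need two facts about the recursion~\eqref{eq:kalman}, one for arbitrary policies and one for constant sampling. Both are proved in Appendix~\ref{app:main}.

\subsection{Arbitrary Policies}
Define the \emph{rent} of a variance $v>0$ by
\[
g(v)=\frac{\sigma}{v}-\frac{\sigma}{v+\rho}=\frac{\sigma\rho}{v(v+\rho)}.
\]
By~\eqref{eq:kalman}, this is the sampling rate that holds the variance at $v$. The function $g$ is positive and decreasing, and it is convex because $g''(v)=2\sigma/v^3-2\sigma/(v+\rho)^3>0$. Rent accounts for the spending of a policy even when its variance fluctuates.

\begin{lemma}\label{lem:rent}
For any policy and any finite interval of rounds, the sums $\sum_t s_t$ and $\sum_t g(v_t)$ over that interval differ by at most $\sigma/\rho$.
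\end{lemma}

\subsection{Constant Sampling}
Conversely, paying the rent for $u$ yields a value of $c-u$ per round, less a start-up loss. This loss is bounded no matter how long the agent has been idle.

\begin{lemma}\label{lem:constant}
Let $u>0$. From any starting variance, $m$ consecutive rounds of sampling at rate $g(u)$ have total value at least $m(c-u)-cu/\rho$.
\end{lemma}

\section{Solving for the Optimal Policy}
\label{sec:optimal}

The budget covers the rent for $u$ during a fraction $\alpha(u)$ of the time, which suggests that the optimal value is $W$, where
\[
\alpha(u)=\min\Bigl\{1,\frac{B}{g(u)}\Bigr\},\qquad
W=\sup_{0<u\le c}\alpha(u)\,(c-u).
\]
We also set $K=\sigma/(\rho B)$ and $D=c+c^2/\rho$.

\begin{theorem}\label{thm:opt}
Every valid policy $s$ has $\Val(s)\le V^*$. Moreover, $V^*=W$, and $V^*-D/T\le V_T\le V^*$ for every period $T$.
\end{theorem}

The proof, in Appendix~\ref{app:main}, follows the example from the introduction. Lemma~\ref{lem:rent} and convexity show that a policy whose guesses have average variance $u$ can guess in at most about an $\alpha(u)$ fraction of the rounds. Lemma~\ref{lem:constant} shows that the on-off policy with rate $g(u)$ does essentially that well.

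Finding the best rate is then a matter of maximizing a cubic.

\begin{corollary}\label{cor:closed}
We have $V^*=\alpha(u^*)(c-u^*)$, where $u^*=\min\{u_B,u_c\}$ and
\[
u_B=\frac{\sqrt{\rho^2+4\sigma\rho/B}-\rho}{2},\qquad
u_c=\frac{c-\rho+\sqrt{c^2+c\rho+\rho^2}}{3}.
\]
The policy that plays on-off periods of lengths $1,2,3,\dotsc$ at rate $g(u^*)$ is valid and has value $V^*$.
\end{corollary}

Here $g(u_B)=B$, so there are two regimes. If $B\ge g(u_c)$, it is optimal to take $B$ samples in every round. If $B<g(u_c)$, the agent should sample at the rate $g(u_c)$, and her budget determines only the fraction of the time for which she does so.

\section{Approximate Optimality of Lazy Policies}
\label{sec:lazy}

In this section only, each round with $s_t>0$ costs an additional $z\ge0$ from the budget. Following~\cite{IKL}, call a policy \emph{lazy} if it samples only in rounds with $v_{t-1}+\rho\ge c$. The rent function also gives the guarantee of~\cite[Theorem~2]{IKL}, in the following form.

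\begin{theorem}\label{thm:lazy}
With fractional samples and any $z\ge0$, let $L$ be the supremum of the values of valid lazy policies. Then $\Val(s)\le2L$ for every valid policy $s$.
\end{theorem}

After a purchase, letting the variance drift all the way up to $c$ can only lower the cost per round, and it keeps at least half the value per round. The factor $2$ compares a triangle with its bounding square, as in~\cite{IKL}, and Lemma~\ref{lem:rent} takes care of the budget. The proof is in Appendix~\ref{app:lazy}.

\section{Extensions and Future Directions}

Immorlica, Kash and Lucier also state their main theorem in continuous time, where samples can be bought as a flow or in atoms. Our proof carries over with the rent $g(v)=1/v^2$ and needs no discretization; see Appendix~\ref{app:cont}.

The upper bound $\Val(s)\le W$ applies in particular to policies that buy whole samples, but such policies may be unable to sample at the rate $g(u^*)$. Is there an equally simple description of their optimal value?

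\appendix

\section{Appendix: Proofs from Sections~\ref{sec:variance} and~\ref{sec:optimal}}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:rent}]
By~\eqref{eq:kalman},
\[
s_t-g(v_t)=\frac{\sigma}{v_t+\rho}-\frac{\sigma}{v_{t-1}+\rho}.
\]
Summed over an interval, the right side telescopes to a difference of two numbers in $[0,\sigma/\rho]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
Number the rounds $j=1,\dotsc,m$, write $v_0$ for the starting variance, and let $\lambda=u/(u+\rho)$. With $s_j=g(u)$, equation~\eqref{eq:kalman} reads $\frac1u-\frac1{v_j}=\frac1{u+\rho}-\frac1{v_{j-1}+\rho}$. Multiplying by $u$ gives
\[
\frac{v_j-u}{v_j}=\lambda\cdot\frac{v_{j-1}-u}{v_{j-1}+\rho}.
\]
Hence $v_j-u\le\lambda^jv_j$ by induction, the case $j=0$ being trivial. That is, $(1-\lambda^j)v_j\le u$, and so
\[
(c-v_j)^+\ \ge\ (1-\lambda^j)(c-v_j)\ \ge\ c-u-c\lambda^j .
\]
Sum over $j$ and use $\sum_{j\ge1}\lambda^j=u/\rho$.
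\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\emph{Upper bound.} Fix a horizon $N$ and any realization of a valid policy $s$. Suppose that $k\ge1$ of the first $N$ rounds have $v_t<c$, and let $u\in(0,c)$ be the average variance in those rounds. By Jensen's inequality, the positivity of $g$, and Lemma~\ref{lem:rent},
\[
k\,g(u)\ \le\sum_{t\le N:\ v_t<c}g(v_t)\ \le\ \sum_{t=1}^N g(v_t)\ \le\ BN+\frac\sigma\rho\ =\ B(N+K).
\]
Since also $k\le N$, we get $k\le(N+K)\,\alpha(u)$. Therefore
\[
\sum_{t=1}^N(c-v_t)^+=k\,(c-u)\le(N+K)\,W .
\]
If $k=0$ the sum is zero and the same bound holds. Dividing by $N$ and letting $N\to\infty$ gives $\Val(s)\le W$. In particular, $V_T\le W$ for every $T$.

\emph{Lower bound.} Fix $u\in(0,c]$. By Lemma~\ref{lem:constant}, every on-off period of length $T$ and rate $g(u)$ has total value at least
\begin{equation}\label{eq:period}
\lfloor\alpha(u)T\rfloor(c-u)-\frac{cu}{\rho}\ \ge\ T\,\alpha(u)(c-u)-D .
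\end{equation}
Dividing by $T$ and taking the supremum over $u$ gives $V_T\ge W-D/T$. Thus $V^*=W$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Since $g(u_B)=B$, the continuous function $\alpha(u)(c-u)$ equals $\frac{B}{\sigma\rho}u(u+\rho)(c-u)$ for $u\le u_B$, and $c-u$ for $u\ge u_B$. The cubic $u(u+\rho)(c-u)$ has derivative $-3u^2+2(c-\rho)u+c\rho$, whose only positive root is $u_c<c$. So the function increases up to $u^*$ and decreases afterwards.

The policy in the statement is a concatenation of on-off periods, so it is valid. If round $N$ lies in its period of length $n+1$, then $n\le\sqrt{2N}$. By~\eqref{eq:period}, the first $n$ periods have total value at least $(N-n-1)W-nD$. Hence the policy has value at least $W$, and so exactly $W$.
\end{proof}

\section{Appendix: A Continuous Model}
\label{app:cont}

In the continuous model of~\cite{IKL}, the drift and sample variances are normalized to $1$. A policy samples with a density $s(t)$ and may also buy atoms. It is valid if $Q(t)$, the total bought by time $t$, is at most $Bt$ for all $t$. The variance starts at $v(0)>0$ and obeys $v'=1-sv^2$, and an atom of size $a$ adds $a$ to $1/v$.\footnote{If $v(0)=0$, start the accounting at any fixed positive time. This changes the bounds on total value only by constants.} Since $(1/v)'=s-1/v^2$, these dynamics have the integral form
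\begin{equation}\label{eq:cont}
\frac1{v(t)}=\frac1{v(0)}+Q(t)-\int_0^t\frac{d\tau}{v(\tau)^2}.
\end{equation}
Values are defined with integrals in place of sums. An on-off policy samples at density $S$ during the last $\min\{1,B/S\}$ fraction of each period. Define $V_T$, $V^*$, $\alpha$ and $W$ as before, now with $g(v)=1/v^2$.

\begin{theorem}
In the continuous model, every valid policy has value at most $V^*$. Moreover, $V^*-c^2/T\le V_T\le V^*$, and
\[
V^*=W=\begin{cases}4Bc^3/27&\text{if }B\le 9/(4c^2),\\[2pt] c-1/\sqrt B&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} By~\eqref{eq:cont}, $\int_0^N g(v)\le B(N+K)$, where now $K=1/(Bv(0))$. Suppose that $\{t\le N: v(t)<c\}$ has measure $k>0$, and let $u$ be the average of $v$ on this set. Jensen's inequality gives $k\,g(u)\le B(N+K)$, so $k\le(N+K)\alpha(u)$. Hence $\int_0^N(c-v)^+=k(c-u)\le(N+K)W$. This bound also holds when $k=0$.

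\emph{Lower bound.} Fix $u\in(0,c]$, and measure time $\tau$ from the start of a stretch of sampling at density $1/u^2$. The quantity $r=1-u/v$ satisfies $r(0)\le1$ and $r'=-(1/u+1/v)\,r$, so $r(\tau)\le e^{-\tau/u}$. That is, $(1-e^{-\tau/u})v\le u$, and so
\[
(c-v)^+\ \ge\ (1-e^{-\tau/u})(c-v)\ \ge\ c-u-ce^{-\tau/u}.
\]
Each period therefore has value at least $T\alpha(u)(c-u)-cu$. This gives $V_T\ge W-c^2/T$, and so $V^*=W$.

Finally, $\min\{1,Bu^2\}(c-u)$ is largest at $u=\min\{1/\sqrt B,\,2c/3\}$, which gives the formula.
\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:lazy}}
\label{app:lazy}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
A \emph{run} from $u$ is a sequence of $d\ge1$ consecutive rounds with variances $u,u+\rho,\dotsc,u+(d-1)\rho$, all below $c$. Its \emph{charge} is $z$ plus the rent of its rounds. It is \emph{full} if it has the largest possible length, $h(u)=\lceil(c-u)/\rho\rceil$. Because $g$ is decreasing, the full run has the smallest charge per round among runs from $u$. Its value per round is at least $(c-u)/2$, while no run from $u$ has value per round above $c-u$.

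Fix $N$ and a realization of $s$. The rounds before the first purchase have $v_t\ge t\rho$, so their total value is at most $c^2/\rho$. The other rounds $t\le N$ with $v_t<c$ split into runs, each beginning with a purchase. Say that run $i$ starts from $u_i$ and has length $d_i$, and let $A$ be the total value of the runs. By Lemma~\ref{lem:rent}, their total charge is at most $B(N+K)$.

Let $M$ be a positive common multiple of the numbers $h(u_i)$. Form a block consisting of $Md_i/h(u_i)$ full runs from $u_i$, for each $i$. The block has length at most $MN$, charge at most $MB(N+K)$, and value at least $MA/2$.

Whenever $v_{t-1}+\rho\ge c$, a lazy policy can start a run from any $u\in(0,c)$ with one purchase. This condition holds again after a full run, and it persists through idle rounds. So a lazy policy can play the block repeatedly. By Lemma~\ref{lem:rent}, each play costs at most $MB(N+K)+BK\le BP$, where $P=M\lceil N+2K\rceil$. Pad the block with idle rounds to length $P$, wait $\max\{P,\lceil c/\rho\rceil\}$ rounds, and then repeat the block forever. This policy is lazy. It is valid because the $n$th play begins after at least $nP$ rounds. Hence $L\ge MA/(2P)$, and
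\[
\sum_{t=1}^N(c-v_t)^+\ \le\ A+\frac{c^2}{\rho}\ \le\ 2L\,\lceil N+2K\rceil+\frac{c^2}{\rho}.
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\end{document}
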